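\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathscr Z}
\newcommand{\ff}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The Shrira equation]{Solitary waves in shear flows up to and beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solitary waves of the generalized Shrira equation $u_t-\mathscr H\Delta u+(f(u))_x=0$. If $f$ is continuous, $f(s)=o(s)$ at zero and $f(s)=o(|s|^3)$ at infinity, we show that a wave of speed $c>0$ exists if and only if $c<\sup 2F(s)/s^2$, where $F$ is the primitive of $f$. We also treat critical growth. For $f(s)=|s|^{p-2}s$ and $c\ge0$, bounded waves exist exactly when $c>0$, $2<p<4$, or $c=0$, $p=4$. This settles two questions left open by Esfahani and Pastor. Finally, we show that existence in the energy space does not end at the critical exponent: for all large $p$ and every $c\geq0$, the finite-energy solitary waves of speed $c$ are dense in $L^4(\R^2)$.
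\end{abstract}

\maketitle

\section{Introduction}

Long waves on a shear flow of boundary-layer type are described by a nonlocal model due to Shrira \cite{Sh}. For nearly one-dimensional waves it reduces (see \cite{PS}) to the case $f(u)=u^2$ of
\begin{equation}\label{evol}
u_t-\mathscr H\Delta u+(f(u))_x=0,\qquad (x,y)\in\R^2,
\end{equation}
where $\mathscr H$ is the Hilbert transform in $x$. Throughout the paper,
\[
f:\R\to\R\ \text{is continuous},\qquad f(s)=o(s)\ \text{as }s\to0,\qquad F(s)=\int_0^sf .
\]
A traveling wave $u=\ff(x-ct,y)$ satisfies
\begin{equation}\label{tw}
-c\ff_x-\mathscr H\Delta\ff+(f(\ff))_x=0 .
\end{equation}
Let $L$ be the Fourier multiplier with symbol $m(\xi,\eta)=(\xi^2+\eta^2)/|\xi|$, and put
\[
T(u)=\int m|\widehat u|^2=\|D_x^{1/2}u\|_2^2+\|D_x^{-1/2}u_y\|_2^2 .
\]
The energy spaces are $\Z_0=\{u\in\dot H^{1/2}(\R^2);\ T(u)<\infty\}$, with norm $T(u)^{1/2}$, and, for $c>0$, $\Z_c=\Z_0\cap L^2$, with $\|u\|_{\Z_c}^2=T(u)+c\|u\|_2^2$.

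\begin{definition}
A solitary wave of speed $c\ge0$ is a nonzero $\ff\in\Z_c$ with $\ff f(\ff),F(\ff)\in L^1$ that solves \eqref{tw} in the sense of distributions. It is a ground state if it minimizes $S(u)=\frac12\|u\|_{\Z_c}^2-\int F(u)$ among these waves.
\end{definition}

The condition $\ff f(\ff)\in L^1$ implies $f(\ff)\in L^1+L^2$, so \eqref{tw} is equivalent to
\begin{equation}\label{four}
(c+m)\widehat\ff=\widehat{f(\ff)}\quad\text{a.e.}
\end{equation}

Solitary waves of the original, isotropic model were constructed by Mari\c s \cite{Ma}. For \eqref{evol}, Esfahani and Pastor \cite{EP} proved existence for $c>0$ when $|f(s)|\le C(|s|+|s|^{p-1})$ with $2<p<4$ and $f$ satisfies the Ambrosetti--Rabinowitz condition $0<\mu F(s)\le sf(s)$, $s\ne0$, $\mu>2$. They left open the case $c=0$, $p=4$. They also pointed out that nonexistence for large powers would follow from a Pohozaev identity in $x$, which they could not establish. We know of no later work on these questions. For the generalized KP equation, the existence range for powers was found by de Bouard and Saut \cite{dBS}, and subcritical $C^1$ nonlinearities of Berestycki--Lions type were treated by Alves, Miyagaki and Pomponio \cite{AMP}.

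We extend the existence theorem of \cite{EP} in three directions.
\begin{enumerate}[(a)]
\item If $\limsup_{|s|\to\infty}f(s)/s^3\le0$, there is a solitary wave for every speed $0<c<\sup2F(s)/s^2$. The range of speeds is optimal when $f(s)=O(|s|^3)$ at infinity, and is always optimal for bounded waves (Theorem \ref{exist}).
\item The critical problem $c=0$, $f(s)=s^3$ has a positive ground state (Theorem \ref{zero}). For $c>0$ we obtain waves for critical nonlinearities such as $s^2+s^3$. Together with the missing Pohozaev identity, this determines all powers and speeds $c\ge 0$ with a bounded wave (Corollary \ref{powers}).
\item If $f(s)=|s|^{p-2}s$ and $p$ is larger than an absolute constant $p_0$, the solitary waves of each speed $c\ge0$ are dense in $L^4$ (Theorem \ref{super}). They have finite energy and are unbounded.
\end{enumerate}
By (b) and (c), the nonexistence for large powers suggested in \cite{EP} is true for bounded waves and false in $\Z_c\cap L^p$. We do not decide whether unbounded waves exist for $4<p<p_0$.

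Section \ref{sec2} contains (a) and (b). The variational arguments there follow Berestycki and Lions \cite{BeL}, Brezis and Lieb \cite{BL2}, and Brezis and Nirenberg \cite{BN}. Section \ref{sec3} contains (c), whose proof is an iteration and is not variational. Estimates for the kernel of $(c+L)^{-1}$ are proved in Section \ref{sec4}.

\medskip
\noindent{\bf Notation.} We write $z=(x,y)$, $\zeta=(\xi,\eta)$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\R^2)}$. Functions of $z$ are real, and the Fourier transform is unitary. $B(z,r)$ is an open disc and $B$ is the closed unit disc. We fix an even $\rho\in C_0^\infty(B(0,1))$ with $\rho\ge0$ and $\int\rho=1$, and set $\rho_D=D^{-2}\rho(\cdot/D)$. Finally,
\[
g(s)=f(s)-cs,\qquad G(s)=F(s)-\tfrac c2s^2 .
\]

\section{Existence of Solitary Waves}\label{sec2}

\subsection{Embeddings and the kernel}

Since $m\ge|\zeta|$, we have $\Z_0\hookrightarrow\dot H^{1/2}\hookrightarrow L^4$, and $\Z_0\hookrightarrow L^2_{\rm loc}$ is compact. Put
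\[
\Sigma=\sup_{u\in\Z_0\setminus\{0\}}\|u\|_4^4/T(u)^2 .
\]
We use three known facts, due respectively to Lions \cite{Li} (see also \cite{EP}), G\'erard \cite{Ge}, and Brezis and Lieb \cite{BL1}.

\begin{lemma}\label{known}
\begin{enumerate}[\rm(i)]
\item If $u_n$ is bounded in $H^{1/2}(\R^2)$ and $\|u_n\|_3\not\to0$, then a subsequence of suitable translates has a nonzero weak limit.
\item If $u_n$ is bounded in $\dot H^{1/2}(\R^2)$ and $\|u_n\|_4\not\to0$, then a subsequence of $\lambda_n^{1/2}u_n(\lambda_n\cdot+z_n)$ has a nonzero weak limit, for suitable $\lambda_n>0$ and $z_n$.
\item If $u_n\to u$ a.e., $u_n$ is bounded in $L^2\cap L^4$, and $|g(s)|\le C(|s|+|s|^3)$, then $\int G(u_n)-\int G(u_n-u)\to\int G(u)$. For $g(s)=s^3$ the $L^4$ bound suffices.
\end{enumerate}
\end{lemma}

The next lemma is proved in the Appendix. It involves the function
\[
\Psi(z)=\frac1{|z|(1+|z|)(1+|y|)},
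\]
which belongs to $L^r$ for $1\le r<2$.

\begin{lemma}[Kernel estimates]\label{kernel}
For $c\ge0$, the operator $(c+L)^{-1}$ is convolution with a function $k_c$, and
\[
K(z):=k_0(z)=\frac{|y|}{2\pi|z|^2}.
\]
Put $\kappa_D=k_c-k_c*\rho_D$. With $C$ independent of $c\ge 0$ and $D>0$,
\begin{gather}
|k_c(z)|\le C/|z|,\qquad |k_c*\rho_D|\le C/D,\qquad |\kappa_D(z)|\le CD^{-1}\Psi(z/D),\label{k1}\\
\|(k_c-K)*h\|_\infty\le Cc^{1/2}(\|h\|_1+\|h\|_2).\label{k2}
\end{gather}
If $h\in L^{4/3}$, then $w=k_c*h\in\Z_c$ and $\|w\|_{\Z_c}^2=\int hw$.
\end{lemma}

A first consequence is a regularity result in the manner of Brezis and Kato \cite{BK}.

\begin{lemma}[Boundedness]\label{bounded}
If $f(s)=O(|s|^3)$ at infinity, every solitary wave is bounded.
\end{lemma}

\begin{proof}
By \eqref{four}, $\ff=\rho*\ff+\kappa_1*f(\ff)$. For $N\geq1$ put $V=\ff^2\one_{\{|\ff|>N\}}$. Then
\[
|\ff|\le\phi+A|\ff|,\qquad Av=C\Psi*(Vv),\qquad \phi=|\rho*\ff|+C_N\Psi*|\ff|\in L^4\cap L^\infty,
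\]
with $C$ independent of $N$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, $A$ has norm at most $C_r\|V\|_2$ on $L^r$, $2<r<\infty$. For large $N$ it is a contraction on $L^4$ and on $L^8$. It preserves order, so $|\ff|\le\sum_{n\ge0}A^n\phi\in L^8$. Since $\Psi\in L^{8/5}$, it follows that $A|\ff|\le C\Psi*|\ff|^3\in L^\infty$.
\end{proof}

\subsection{Pohozaev identities and nonexistence}

The symbol $m$ is singular on $\xi=0$, which makes spatial cutoffs awkward. We use the multipliers $\partial_x(e^{itx}\ff)$ and $\partial_y(e^{ity}\ff)$ and let $t\to0$.

\begin{theorem}[Pohozaev identities]\label{poho}
Let $\ff$ be a bounded solitary wave. Assume that $c>0$, or that $c=0$ and $f(s)=|s|^{p-2}s$ with $p>2$. Then
\begin{equation}\label{P1}
\|D_x^{1/2}\ff\|_2^2=3\|D_x^{-1/2}\ff_y\|_2^2,\qquad T(\ff)=\int\ff g(\ff)=4\int G(\ff).
\end{equation}
In particular, $G$ is positive somewhere, and
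\begin{equation}\label{P2}
\int c\ff^2=\int\big(4F(\ff)-\ff f(\ff)\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $r=2$ in the first case and $r=p$ in the second. Then $\ff\in L^r$ and $h:=g(\ff)\in L^{r'}\cap L^2$. From $m\widehat\ff=\widehat h$ we get $\nabla\ff\in L^2$, and hence $G(\ff)\in W^{1,1}$. In this proof write $z=(z_1,z_2)$ and $\zeta=(\zeta_1,\zeta_2)$. For $t>0$ and $j=1,2$,
\begin{equation}\label{I}
I_j(t):=\frac1{it}\int h\,\partial_j(e^{itz_j}\ff)=\int e^{itz_j}\big(\ff h-G(\ff)\big).
\end{equation}

Let $P_t$ have symbol $\chi(\zeta/t)$, where $\chi\in C_0^\infty$ is real, even, and equal to $1$ on $B$. For $v\in L^s$, $1<s<\infty$, one has $\|P_tv\|_s+t^{-1}\|\nabla P_tv\|_s\to0$ as $t\to0$. So replacing $\ff$ by $\ff_t=\ff-P_t\ff$ in the first integral in \eqref{I} changes $I_j(t)$ by $o(1)$. Replacing next $h$ by $h-P_th=L\ff_t$ also changes it by $o(1)$, as one sees by moving $\partial_j$ onto $P_th$. With $\zeta'=\zeta+te_j$, Plancherel's theorem gives
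\[
I_j(t)=\frac1t\int\zeta_j'm(\zeta')\widehat\ff_t(\zeta)\overline{\widehat\ff_t(\zeta')}\,d\zeta+o(1).
\]
We average this integral with the one obtained by the substitution $\zeta\mapsto-\zeta'$. Since $\ff_t$ is real,
\[
I_j(t)=\frac12\int Q_j\,\widehat\ff_t(\zeta)\overline{\widehat\ff_t(\zeta')}\,d\zeta+o(1),\qquad Q_j=\frac{\zeta_j'm(\zeta')-\zeta_jm(\zeta)}t .
\]
On the support of the integrand, $|\zeta|,|\zeta'|\ge t$, so $|\zeta|$ and $|\zeta'|$ agree up to a factor $2$. Moreover,
\[
|Q_1|\le|\xi|+|\xi'|+\frac{2\eta^2}t\one_{\{\xi<0<\xi'\}},\qquad Q_2=|\xi|+\frac{\eta^2+\eta\eta'+\eta'^2}{|\xi|},
\]
and $t\ge2|\xi\xi'|^{1/2}$ when $\xi<0<\xi'$. Thus $Q_j/(m(\zeta)m(\zeta'))^{1/2}$ is uniformly bounded on that support. It converges a.e.\ to $\partial_j(\zeta_jm)/m$. Also, $m^{1/2}\widehat\ff_t$ and its translate by $te_j$ converge to $m^{1/2}\widehat\ff$ in $L^2$.

Put $X=\|D_x^{1/2}\ff\|_2^2$ and $Y=\|D_x^{-1/2}\ff_y\|_2^2$. Letting $t\to0$ for $j=1$ and for $j=2$, we find
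\[
\int\big(\ff h-G(\ff)\big)=X=\tfrac12(X+3Y).
\]
Finally, $\int\ff h=\lim\int\ff_th=X+Y$. These relations give \eqref{P1}, and \eqref{P2} follows.
\end{proof}

\subsection{Ground states and stationary waves}

When $f(s)=O(|s|^3)$ at infinity and $c>0$, or when $f(s)=s^3$ and $c=0$, we have $G(s)\le Cs^4$. Hence
\[
\Lambda=\sup_{u\in\Z_c\setminus\{0\}}\frac{\int G(u)}{T(u)^2}<\infty .
\]
The quotient is invariant under $u\mapsto u(\cdot/\ell)$, which multiplies $T$ by $\ell$.

\begin{lemma}\label{ground}
Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $c=0$ and $f(s)=s^3$;
\item $c>0$, $f(s)=O(|s|^3)$ at infinity, and $\Lambda>\beta\Sigma$, where
\[
\beta=\max\Big\{0,\limsup_{|s|\to\infty}F(s)/s^4\Big\}.
\]
\end{enumerate}
Then there is a ground state $\ff$, and $T(\ff)=1/(4\Lambda)$.
\end{lemma}

\begin{proof}
Take $u_n$ with $T(u_n)=1$ and $\int G(u_n)\to\Lambda>0$. In case (ii), the bound $G(s)\le-\frac c4s^2+Cs^4$ shows that $u_n$ is bounded in $\Z_c$. The bound $G(s)\le(\beta+\eps)s^4+C_\eps|s|^3$ shows that $\|u_n\|_3\not\to0$. So in both cases Lemma \ref{known} allows us to assume that $u_n\to u\ne0$ weakly in $\Z_c$ and a.e.

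Let $\tau=T(u)\in(0,1]$. Then $T(u_n-u)\to1-\tau$, and Lemma \ref{known}(iii) gives
\[
\Lambda\le\int G(u)+\Lambda(1-\tau)^2\le\Lambda\big(\tau^2+(1-\tau)^2\big).
\]
Thus $\tau=1$ and $u$ is a maximizer. It satisfies $4\Lambda Lu=g(u)$ in the dual of $\Z_c$. Since $\Z_c$ contains $\partial_xC_0^\infty$, the function $\ff=u(4\Lambda\,\cdot)$ solves \eqref{tw}, and $T(\ff)=1/(4\Lambda)$.

By Lemma \ref{bounded} and \eqref{P1}, every solitary wave $\psi$ satisfies $S(\psi)=T(\psi)/4$ and $T(\psi)=4\int G(\psi)\le4\Lambda T(\psi)^2$. Hence $S(\psi)\ge S(\ff)$.
\end{proof}

\begin{theorem}[Stationary waves]\label{zero}
For $c=0$ and $f(s)=s^3$ there is a positive ground state $W\in L^3\cap L^\infty$. It attains $\Sigma$ and satisfies
\begin{equation}\label{lower}
W(z)\ge\frac1{C|z|}\qquad\text{for }|y|\ge|x|,\ |z|\ge4 .
\end{equation}
\end{theorem}

\begin{proof}
Here $\Lambda=\Sigma/4$. Lemmas \ref{ground} and \ref{bounded} give a bounded ground state with $W=K*W^3$ and $T(W)=\|W\|_4^4=1/\Sigma$. By the last assertion of Lemma \ref{kernel} and H\"older's inequality,
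\[
\int h\,(K*h)\le\Sigma^{1/2}\|h\|_{4/3}^2,\qquad h\in L^{4/3},
\]
and equality holds for $h=W^3$. Since $K>0$ a.e., comparison with $h=|W|^3$ shows that $W$ has one sign. So we may take $W\geq0$. The equation $W=K*W^3$ then gives $W>0$, and $W\ge K*(W^3\one_B)$ gives \eqref{lower}.

Finally, write $W=\phi+AW$, where $\phi=K*(W^3\one_{\{|z|\le N\}})\in L^3\cap L^4$ and $Av=K*(W^2\one_{\{|z|>N\}}v)$. For large $N$, $A$ is a contraction on $L^3$ and on $L^4$. Hence $W\in L^3$.
\end{proof}

\subsection{Existence for positive speeds}

Put $c_*=\sup_{s\ne0}2F(s)/s^2\in[0,\infty]$.

\begin{theorem}[Existence]\label{exist}
Let $c>0$.
\begin{enumerate}[\rm(i)]
\item Assume $\limsup_{|s|\to\infty}f(s)/s^3\le0$. There is a solitary wave if $c<c_*$, and there is no bounded one if $c\ge c_*$. If also $f(s)=O(|s|^3)$ at infinity, a solitary wave exists if and only if $c<c_*$, and in that case there is a ground state.
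\item Assume that $f(s)=O(|s|^3)$ and $F(s)/s^4\to\beta>0$ as $|s|\to\infty$. Assume also that $(F(s)-\beta s^4)/s^2\to+\infty$ as $s\to+\infty$ or as $s\to-\infty$. Then there is a ground state.
\end{enumerate}
\end{theorem}

\begin{proof}
The nonexistence statements follow from Theorem \ref{poho} and Lemma \ref{bounded}, because $G\le0$ when $c\ge c_*$.

\smallskip
\noindent{\bf Step 1.} \emph{Part {\rm(i)} when $f(s)=O(|s|^3)$.}
Since $c<c_*$, there is $\phi\in C_0^\infty$ with $\int G(\phi)>0$. Take $\ell$ larger than the diameter of its support and put
\[
v=\phi-\frac1N\sum_{j=1}^N\phi(\cdot-j\ell e_1).
\]
This function has zero integral on every horizontal line, so $v\in\partial_xC_0^\infty\subset\Z_c$. Also $\int G(v)=\int G(\phi)+O(1/N)>0$ for large $N$. Thus $\Lambda>0$, and Lemma \ref{ground} applies with $\beta=0$.

\smallskip
\noindent{\bf Step 2.} \emph{Part {\rm(i)} in general.}
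Let $f_n(s)=s\max\{f(s)/s,-n\}$. Then $f_n(s)=o(|s|^3)$ at infinity, $|f_n|\le|f|$, and the primitives satisfy $F\le F_n\le F_1$. Step 1 gives ground states $\ff_n$ for $f_n$, with $T(\ff_n)=1/(4\Lambda_n)$. Here $0<T(v)^{-2}\int G(v)\le\Lambda_n\le\Lambda_1$, with $v$ as above. By \eqref{P1},
\[
\|\ff_n\|_{\Z_c}^2+\int(\ff_nf_n(\ff_n))_-=\int(\ff_nf(\ff_n))_+ .
\]
Since $(sf(s))_+\le\frac c2s^2+Cs^4$, the sequence $\ff_n$ is bounded in $\Z_c$ and $\ff_nf_n(\ff_n)$ is bounded in $L^1$. So is $F_n(\ff_n)$, because its integral is positive and $F_n(s)\le C(s^2+s^4)$. Since $(sf(s))_+\le\eps(s^2+s^4)+C_\eps|s|^3$, we also have $\|\ff_n\|_3\not\to0$.

After translations, a subsequence converges weakly and a.e.\ to some $\ff\ne0$. By Fatou's lemma, $\ff f(\ff)$ and $F(\ff)$ are integrable. The bound $\int_{\{|\ff_n|>N\}}|f_n(\ff_n)|\le C/N$ and dominated convergence give $f_n(\ff_n)\to f(\ff)$ in $L^1_{\rm loc}$. Hence $\ff$ solves \eqref{tw}.

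\smallskip
\noindent{\bf Step 3.} \emph{Part {\rm(ii)}.}
Replacing $f(s)$ by $-f(-s)$ if necessary, assume that the last hypothesis holds at $+\infty$. For large $a$ put $D=a^2$ and $v=W-\rho_D*W$. Since $W^3\in L^1$, we have $|\widehat W|\le C/m\le C/|\zeta|$ and, by \eqref{k1}, $0\le\rho_D*W\le C/D$. Therefore
\begin{align*}
T(v)&\le T(W)+C\int|\widehat\rho(D\zeta)|\,|\zeta|^{-1}d\zeta\le T(W)+Ca^{-2},\\
\|v\|_4^4&\ge\|W\|_4^4-4\int W^3(\rho_D*W)\ge\|W\|_4^4-Ca^{-2},\\
\|v\|_2^2&\le C\int_B\min\{D,|\zeta|^{-1}\}^2d\zeta+4T(W)\le C\log a .
\end{align*}
With $\Gamma(s)=G(s)-\beta s^4$, the first two bounds give
\[
\int G(av)-\beta\Sigma\,T(av)^2\ge\int\Gamma(av)-Ca^2 .
\]
Now $av\ge-1$, and $\Gamma(s)\ge-Cs^2$ for $s\ge-1$. So $\int\Gamma(av)_-\le Ca^2\log a$. On $E=\{|y|\ge|x|,\ 4\le|z|\le a^{1/2}\}$, \eqref{lower} gives $av\ge a^{1/2}/C$ and $\int_Ev^2\ge C^{-1}\log a$. As $\Gamma(s)/s^2\to+\infty$, we conclude that $(a^2\log a)^{-1}\int\Gamma(av)\to+\infty$. Thus $\Lambda>\beta\Sigma$, and Lemma \ref{ground} applies.
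\end{proof}

The hypotheses of \cite{EP} imply those of part (i), with $c_*=\infty$.

\begin{corollary}\label{powers}
\begin{enumerate}[\rm(i)]
\item Let $f(s)=|s|^{p-2}s$, $p>2$, and $c\ge0$. A bounded solitary wave exists if and only if $c>0$ and $p<4$, or $c=0$ and $p=4$. For $p\le4$ the word ``bounded'' may be omitted.
\item Let $f(s)=as^2+bs^3$ and $c>0$. A solitary wave exists if and only if $a\ne0$ and $2a^2+9bc>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), \eqref{P2} reads $\int c\ff^2=(\frac4p-1)\|\ff\|_p^p$. Combine this with Lemma \ref{bounded} and Theorems \ref{zero} and \ref{exist}. In (ii), Lemma \ref{bounded} and \eqref{P2} exclude $a=0$. For $a\ne0$, use Theorem \ref{exist}(ii) if $b>0$, and Theorem \ref{exist}(i) with $c_*=2a^2/(9|b|)\in(0,\infty]$ if $b\le0$.
\end{proof}

\section{Supercritical Powers}\label{sec3}

In this section $f(s)=|s|^{p-2}s$. We look for $u=k_c*\mu$ with $\mu=f(u)$, and reduce the error $\mu-f(u)$ in successive steps, in the spirit of Nash's iteration \cite{Na}. At each step the error is replaced by many small charged discs, much as in the homogenization of perforated domains \cite{CM}. On each disc, $u$ is raised to an almost constant level. When $p$ is large, a deviation of relative size $1/p$ from that level is enough to make $f(u)$ reproduce nearly all of the charge. One step multiplies the level by $8$ and divides the $L^1$ error by $16$. The energy of a correction is at most a constant times the product of these two quantities, so the corrections are summable.

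\subsection{Two auxiliary lemmas}

The first lemma rests on the fact that $(1-|z|^2)_+^{-1/2}$ has constant potential on the disc. This is known for anisotropic Riesz kernels (see \cite{FM} and the references there). We include the short computation.

\begin{lemma}[Building block]\label{block}
Given $\theta>0$, there are continuous, compactly supported functions $h_0\ge0$ and $h_1$, with $\int h_0\ge1$, such that $U_i=K*h_i$ satisfy
\[
U_0=1\ \text{on }B,\qquad 0\le U_0<1\ \text{outside }B,\qquad \|h_0-e^{U_1}\one_B\|_1\le\theta .
\]
\end{lemma}

\begin{proof}
Let $\omega_s(z)=(s^2-|z|^2)^{-1/2}$ for $|z|<s$, and $\omega_s=0$ elsewhere. Its integral over any line meeting $B(0,s)$ is $\pi$. Let $\ell_\vartheta$ be the line through $z$ with direction $(\cos\vartheta,\sin\vartheta)$. Polar coordinates centered at $z$ give
\[
K*\omega_s(z)=\frac12\int_0^\pi\sin\vartheta\ \one_{\{\ell_\vartheta\cap B(0,s)\ne\emptyset\}}\,d\vartheta .
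\]
This equals $1$ for $|z|\le s$ and is less than $1$ for $|z|>s$.

Put $h_0=\eps^{-1}\int_1^{1+\eps}\omega_s\,ds$. This function is continuous and positive on $B$, $\int h_0\ge2\pi$, and $U_0$ has the stated properties. Since $h_0\to\omega_1$ in $L^1$ as $\eps\to0$, we can fix $\eps$ with $\int_{\R^2\setminus B}h_0\le\theta/2$.

The functions $K*h$, $h\in C_0^\infty$, are dense in $C(B)$. Indeed, a measure $\nu$ on $B$ that annihilates them also annihilates $K*h$ for all Schwartz $h$. Then $\widehat\nu/m=0$ a.e., so $\nu=0$. It remains to choose $h_1$ with $U_1$ uniformly close to $\log h_0$ on $B$.
\end{proof}

The second lemma cuts a function into pieces of equal mass. From now on $C_0$ denotes absolute constants that do not depend on $\theta$.

\begin{lemma}[Partition]\label{part}
Let $R\in L^1$, $|R|\le M$, $q>0$, and $d=(q/(3M))^{1/2}$. There are finitely many compact sets $E_j$ of area $d_j^2\ge d^2$, points $z_j\in E_j$, and signs $\sigma_j$, such that $R_j=R\one_{E_j\cap\{\sigma_jR>0\}}$ satisfy:
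\begin{enumerate}[\rm(i)]
\item $\int R_j=\sigma_jq$, $\sum|R_j|\le|R|$ a.e., and $\|R-\sum R_j\|_1\le3q$;
\item $\operatorname{diam}E_j\le C_0d_j$, and $|z_i-z_j|\ge d$ for $i\ne j$;
\item if $0<s\le r$, a disc of radius $r$ meets at most $C_0(r/s)^2$ of the sets $E_j$ with $d_j\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a square $Q$ of side $2^nd$ with $\int_{\R^2\setminus Q}|R|\le q$. Let $\gamma:[0,|Q|]\to Q$ be Hilbert's space-filling curve (see \cite{Sa}). It satisfies $|\gamma(t)-\gamma(t')|\le C_0|t-t'|^{1/2}$ and $|\gamma(I)|=|I|$ for every interval $I$. Nonoverlapping intervals have a.e.\ disjoint images, and the intervals $J_i=[id^2,(i+1)d^2]$ are mapped onto the distinct squares of a grid of mesh $d$.

For each sign $\sigma$, cut off consecutive intervals $I$ with $\int_{\gamma(I)}(\sigma R)_+=q$ until less than $q$ remains. The sets $E_j$ are the images $\gamma(I)$, and (i) holds. Each $I$ has length at least $q/M=3d^2$, so it contains two consecutive intervals $J_i$. Of these, select the one with even $i$ if $\sigma=1$ and the one with odd $i$ if $\sigma=-1$. Let $z_j$ be the center of $\gamma(J_i)$. This gives (ii).

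A set counted in (iii) contains the image of an interval of length $s^2$ lying in the concentric disc of radius $r+C_0s$. Almost every point belongs to at most two of these images, and (iii) follows by comparing areas.
\end{proof}

\subsection{The iteration step}

Put $\bar p=4(p-2)/3$. We normalize the new level to be $1$.

\begin{proposition}\label{step}
There are absolute constants $p_1$ and $C_1$ with the following property. Let $p\ge p_1$, $0\le c\le2^{-p}$, $\delta\ge2^p$, $\mu\in L^1\cap L^\infty$ and $u=k_c*\mu$. Assume that
\begin{equation}\label{hyp}
\|u\|_\infty\le\tfrac14,\quad\|\mu\|_\infty\le2^{-p},\quad\|\mu-f(u)\|_1\le\delta,\quad\int|u|^{\bar p}\le2^{-p/2}\delta .
\end{equation}
Then there is $\nu\in L^1\cap L^\infty$ such that, with $w=k_c*\nu$,
\begin{gather*}
\|u+w\|_\infty\le2,\qquad\|\mu+\nu\|_\infty\le C_1,\qquad\|\mu+\nu-f(u+w)\|_1\le\delta/16,\\
\int|u+w|^{\bar p}+\|\nu\|_1+\|w\|_4^4\le C_1\delta .
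\end{gather*}
\end{proposition}

\begin{proof}
Let $\theta\in(0,1)$ be a small absolute constant, to be fixed in Step 5. Take $h_0,h_1$ from Lemma \ref{block} and put $q=\int h_0$. Constants $C$ and $O(\cdot)$ depend only on $\theta$. The symbol $o(1)$ refers to $p\to\infty$ with $\theta$ fixed, uniformly in all other data.

\smallskip
\noindent{\bf Step 1.} \emph{Definition of $\nu$.}
The error $R=\mu-f(u)$ satisfies $|R|\le M:=2^{1-p}$. Apply Lemma \ref{part}. There are at most $\delta/q$ indices $j$, and $d\ge2^{p/2}/3$. Define
\begin{gather*}
\lambda_j=1-\sigma_ju(z_j)\in[\tfrac34,\tfrac54],\qquad H_\lambda=\lambda h_0+\frac{h_1+2(\log\lambda)h_0}{p-1},\\
b_j(z)=\sigma_j\lambda_jH_{\lambda_j}\big(\lambda_j(z-z_j)\big).
\end{gather*}
Then $|b_j|\le C$, $\int b_j=\sigma_jq+o(1)$ and $\|b_j\|_1=q+o(1)$. By homogeneity,
\begin{equation}\label{Kb}
K*b_j(z)=\sigma_j(K*H_{\lambda_j})\big(\lambda_j(z-z_j)\big).
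\end{equation}
Fix $r_0\ge2$, depending only on $\theta$, such that $b_j=0$ and $|K*b_j|\le1/8$ outside $B_j:=B(z_j,r_0)$. For large $p$ we have $r_0\le d/4$, so these discs are disjoint. Put $D_j=d_j/\theta$ and
\[
e=\sum_j\rho_{D_j}*(b_j-R_j),\qquad\nu=\sum_j(b_j-R_j)-e .
\]
Then $\|\nu\|_1\le C\delta$ and
\begin{equation}\label{w}
w=\sum_j\kappa_{D_j}*(b_j-R_j).
\end{equation}
The function $b_j-R_j$ has integral $o(1)$ and is supported in $B(z_j,C_0d_j)$. For $z'$ in this disc, $\|\rho_{D_j}(\cdot-z')-\rho_{D_j}(\cdot-z_j)\|_1\le C_0\theta$. Hence
\begin{equation}\label{e}
\|e\|_1\le(C_0\theta+o(1))\delta .
\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{Estimates for $w$.}
In this step $r$ runs over $2^{\mathbb Z}$. Put
\[
\Phi(z)=(1+|z|)^{-2}(1+|y|)^{-1},\qquad\Phi_r=r^{-1}\Phi(\cdot/r).
\]
By \eqref{k1},
\begin{equation}\label{major}
|\kappa_D(z)|\le C\Phi_r(z)\quad\text{for the $r$ with }\ r\le\min\{|z|,D\}<2r .
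\end{equation}
The suprema of $\Phi$ over the unit lattice squares are summable. So for $\tau\ge0$,
\[
\|\Phi_r*\tau\|_\infty\le\frac Cr\sup_z\int_{B(z,r)}\tau,\qquad\|\Phi_r*\tau\|_1\le Cr\|\tau\|_1 .
\]
We apply these bounds to
\[
\tau_r'=\sum_{D_j\ge r}|R_j|,\qquad\tau_r=\sum_{D_j\ge r}(|R_j|+|b_j|).
\]
We have $\tau_r'\le M$, $\tau_r\le C$ and $\|\tau_r\|_1\le C\delta$. Moreover $\int_{B(z,r)}\tau_r\le C$. This is clear for $r\le1$. For $r\ge1$, an index contributes only if $d_j\ge\theta r$ and $E_j$ meets $B(z,(1+r_0)r)$, and Lemma \ref{part}(iii) bounds the number of such indices. Thus
\begin{equation}\label{tau}
\|\Phi_r*\tau_r\|_\infty\le C\min\{r,r^{-1}\},\qquad\|\Phi_r*\tau'_r\|_\infty\le C\min\{Mr,r^{-1}\}.
\end{equation}
By \eqref{w} and \eqref{major}, $|w|\le C\sum_r\Phi_r*\tau_r$. Interpolating between $L^1$ and $L^\infty$, we get
\begin{equation}\label{w4}
\|w\|_4\le C\delta^{1/4}\sum_r\min\{r,r^{-1/2}\}\le C\delta^{1/4}.
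\end{equation}
Also $\rho_D\le Cr^{-1}\Phi_r$ when $r\le D<2r$. Hence $|e|\le C\sum_{r\ge d/2}r^{-2}\le C$, and $\|\mu+\nu\|_\infty\le C$.

Next we claim that
\begin{equation}\label{winf}
\Big\|w-\sum_j\one_{B(z_j,d/2)}\,K*b_j\Big\|_\infty\le C2^{-p/2}.
\end{equation}
Fix $z$. By \eqref{tau}, the terms $R_j$ contribute at most $C\sum_r\min\{Mr,r^{-1}\}\le CM^{1/2}$ to \eqref{w}. If $z\notin B(z_j,d/2)$, the support of $b_j$ is at distance at least $d/4$ from $z$, so only $r\ge d/8$ occurs in \eqref{major}. All these $b_j$ together contribute at most $C\sum_{r\ge d/8}r^{-1}\le C/d$. There is at most one other index. For it, \eqref{k1} and \eqref{k2} give $|(\kappa_{D_j}-K)*b_j|\le C/D_j+Cc^{1/2}$. This proves \eqref{winf}.

\smallskip
\noindent{\bf Step 3.} \emph{The nonlinearity outside the discs.}
On $\Omega=\R^2\setminus\bigcup B_j$, \eqref{winf} gives $|w|\le1/4$ for large $p$. Distinguishing the cases $|w|\le|u|/8$ and $|w|>|u|/8$, we find there
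\[
|f(u+w)-f(u)|\le p(|u|+|w|)^{p-2}|w|\le p(\tfrac98)^p|u|^{p-2}|w|+9^3p\,2^{5-p}w^4 .
\]
We use H\"older's inequality, the last bound in \eqref{hyp}, and \eqref{w4}. Since $9/8<2^{3/8}$,
\begin{equation}\label{out}
\int_\Omega|f(u+w)-f(u)|\le Cp\big((\tfrac98)^p2^{-3p/8}+2^{-p}\big)\delta=o(1)\delta .
\end{equation}

\smallskip
\noindent{\bf Step 4.} \emph{The nonlinearity on the discs.}
Write $u=\rho_D*u+\kappa_D*\mu$ with $D=2^{p/2}$. The first term has gradient $O(1/D)$. The second is $O(D2^{-p})$, because $\|\kappa_D\|_1\le CD$. So $u=u(z_j)+O(2^{-p/2})$ on $B_j$.

Let $z\in B_j$, $\lambda=\lambda_j$ and $\tilde z=\lambda(z-z_j)$. By \eqref{Kb} and \eqref{winf},
\[
\sigma_j(u+w)(z)=1-\lambda\big(1-U_0(\tilde z)\big)+\frac{U_1(\tilde z)+2(\log\lambda)U_0(\tilde z)}{p-1}+O(2^{-p/2}).
\]
The number $1-\lambda(1-U_0(\tilde z))$ equals $1$ for $\tilde z\in B$. For $\tilde z\notin B$, its modulus is at most $\max\{\frac14,1-\frac34(1-U_0(\tilde z))\}<1$. Together with Step 3, this shows that
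\begin{equation}\label{sup}
|u+w|\le1+C/p,\qquad|f(u+w)|\le C\qquad\text{on }\R^2 .
\end{equation}
It also shows that, for each fixed $\tilde z$,
\[
\sigma_jf(u+w)(z)-\lambda^2e^{U_1(\tilde z)}\one_B(\tilde z)\longrightarrow0\qquad\text{as }p\to\infty,
\]
uniformly in the other data. On the other hand, $\sigma_jb_j(z)=\lambda^2h_0(\tilde z)+O(1/p)$ and $|f(u)|\le4^{1-p}$. Dominated convergence in $\tilde z$ and Lemma \ref{block} yield
\begin{equation}\label{in}
\int_{B_j}|f(u+w)-f(u)-b_j|\le\theta+o(1).
\end{equation}

\smallskip
\noindent{\bf Step 5.} \emph{Conclusion.}
The new error is
\[
\mu+\nu-f(u+w)=\Big(R-\sum R_j\Big)-e-\Big(f(u+w)-f(u)-\sum b_j\Big).
\]
By Lemma \ref{part}(i), \eqref{e}, \eqref{out} and \eqref{in}, its $L^1$ norm is at most $3q+(C_0\theta+o(1))\delta$. Here $3q=o(1)\delta$, since $\delta\ge2^p$. We fix $\theta$ with $C_0\theta\le1/32$ and then take $p$ large. The norm is then at most $\delta/16$, and \eqref{sup} gives $\|u+w\|_\infty\le2$.

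Finally, $v=f(u+w)-f(u)$ satisfies $\|v\|_\infty\le C$ and $\|v\|_1\le C\delta$. For $p\ge5$ we have $t=\bar p/(p-1)\in[1,4/3]$, and so
\[
\int|u+w|^{\bar p}=\int|f(u)+v|^t\le2\int|u|^{\bar p}+2\int|v|^t\le C\delta .\qedhere
\]
\end{proof}

\subsection{Existence of unbounded solitary waves}

\begin{theorem}[Supercritical existence]\label{super}
There is $p_0<\infty$ such that, for all $p\ge p_0$ and all $c\ge0$, the solitary waves $\ff\in\Z_c\cap L^p$ of speed $c$ for $f(s)=|s|^{p-2}s$ form a dense subset of $L^4(\R^2)$. In particular, infinitely many of them are distinct modulo translations and reflections. All of them are unbounded, and none satisfies \eqref{P2}.
\end{theorem}

\begin{proof}
Let $\mu\in L^1\cap L^\infty$, $u=k_c*\mu$, and $a,\delta>0$. Call $(\mu,a,\delta)$ admissible if
\begin{gather*}
c\le2^{-p}a^{p-2},\qquad\delta\ge2^pa^{3-p},\qquad\|u\|_\infty\le a/4,\qquad\|\mu\|_\infty\le2^{-p}a^{p-1},\\
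\|\mu-f(u)\|_1\le\delta,\qquad\int|u|^{\bar p}\le2^{-p/2}a^{(p-5)/3}\delta .
\end{gather*}
These are exactly the hypotheses of Proposition \ref{step} for the rescaled data
\[
\tilde u=a^{-1}u(a^{2-p}\,\cdot),\quad\tilde\mu=a^{1-p}\mu(a^{2-p}\,\cdot),\quad\tilde c=a^{2-p}c,\quad\tilde\delta=a^{p-3}\delta,
\]
which satisfy $\tilde u=k_{\tilde c}*\tilde\mu$. Scaling back, we obtain $\nu$ and $w=k_c*\nu$ with
\begin{gather*}
\|u+w\|_\infty\le2a,\qquad\|\mu+\nu\|_\infty\le C_1a^{p-1},\qquad\|\mu+\nu-f(u+w)\|_1\le\delta/16,\\
\int|u+w|^{\bar p}\le C_1a^{(p-5)/3}\delta,\qquad\|\nu\|_1\le C_1\delta,\qquad\|w\|_4^4\le C_1a^{5-p}\delta .
\end{gather*}
Choose $p_0\ge\max\{p_1,6\}$ with $2^{p_0/2-9}\ge C_1$. For $p\ge p_0$, these bounds show that $(\mu+\nu,8a,\delta/16)$ is again admissible. Since $\|w\|_\infty\le3a$, they also give
\begin{equation}\label{energy}
\|w\|_{\Z_c}^2=\int\nu w\le3C_1a\delta,\qquad\|w\|_p^p\le3^{p-4}C_1a\delta .
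\end{equation}

Now let $u_0\ne0$ be real with $\widehat u_0\in C_0^\infty(\{\xi\ne0\})$. Such functions are dense in $L^4$ by the Hausdorff--Young inequality. The function $\mu_0=(c+L)u_0$ is in the Schwartz class. With $\delta_0=1+\|\mu_0-f(u_0)\|_1$, the triple $(\mu_0,a_0,\delta_0)$ is admissible for all large $a_0$. Iterating, we obtain admissible triples $(\mu_n,a_n,\delta_n)$ with $a_n=8^na_0$ and $\delta_n=16^{-n}\delta_0$.

Since $a_n\delta_n=2^{-n}a_0\delta_0$, \eqref{energy} shows that $u_n=k_c*\mu_n$ converges in $\Z_c\cap L^p$ to some $\ff$. Hence $f(u_n)\to f(\ff)$ in $L^{p'}$. Since $\|\mu_n-f(u_n)\|_1\to0$, we may pass to the limit in
\[
-c\,\partial_xu_n-\mathscr H\Delta u_n+\partial_x\mu_n=0,
\]
and $\ff$ solves \eqref{tw}. Moreover,
\[
\|\ff-u_0\|_4\le\sum_{n\ge0}\big(C_1a_n^{5-p}\delta_n\big)^{1/4}\le2\big(C_1a_0^{5-p}\delta_0\big)^{1/4},
\]
which tends to $0$ as $a_0\to\infty$. So $\ff\ne0$ for large $a_0$, and density follows. In particular, the $L^4$ norms of the solitary waves take infinitely many values.

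For $p>4$ the right-hand side of \eqref{P2} is negative, so no solitary wave satisfies this identity. By Theorem \ref{poho}, none is bounded.
\end{proof}

\begin{remark}
We have not computed $p_0$. By Corollary \ref{powers}, Theorem \ref{super} fails for $p=4$. Whether it holds for every $p>4$ remains open. The building block of Lemma \ref{block} is an approximate solution only for large $p$.
\end{remark}

\section{Appendix}\label{sec4}

\begin{proof}[Proof of Lemma \ref{kernel}]
With $\lambda=(\xi^2+c|\xi|)^{1/2}$ we have $(c+m)^{-1}=|\xi|/(\lambda^2+\eta^2)$. Inverting the Fourier transform first in $\eta$ and then in $\xi$ gives
\[
k_c(x,y)=\frac1{2\pi}\operatorname{Re}\int_0^\infty\frac\xi\lambda\,e^{-\lambda|y|+ix\xi}\,d\xi,\qquad y\ne0 .
\]
This function is smooth for $y\ne0$, is even in each variable, and equals $K$ when $c=0$.

Let $x\ge0$. In the sector $0\le\arg\xi\le\pi/4$, the function $\lambda=(\xi^2+c\xi)^{1/2}$ satisfies $|\lambda|\ge|\xi|$ and $0\le\arg\lambda\le\pi/4$. We may therefore move the integral to the ray $\xi=te^{i\pi/4}$, where
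\[
|e^{-\lambda|y|+ix\xi}|\le e^{-(|\lambda||y|+tx)/\sqrt2}\le e^{-|\lambda||y|/3}\,e^{-t|z|/3}.
\]
After zero, one or two differentiations in $z$, the factor in front of the exponential is bounded by $1$, $t$ or $t|\lambda|$, respectively. Hence
\[
|k_c|\le\frac C{|z|},\qquad|\nabla k_c|\le\frac C{|z|^2},\qquad|\nabla^2k_c|\le\frac C{|y||z|^2}\qquad(y\ne0).
\]
The rotated integral is also continuous at $y=0$, $x>0$. So $k_c$ is locally Lipschitz on $\R^2\setminus\{0\}$.

The first bound gives $|k_c*\rho_D|\le C/D$, and $|\kappa_D(z)|\le C/|z|$ for $|z|\le2D$. The second gives $|\kappa_D(z)|\le CD/|z|^2$ for $|z|\ge2D$. Since $\rho$ is even, the third gives $|\kappa_D(z)|\le CD^2/(|y||z|^2)$ for $|y|\ge2D$. This proves \eqref{k1}.

Next,
\[
0\le\frac1m-\frac1{c+m}\le c^{1/2}m^{-3/2}\le c^{1/2}|\zeta|^{-3/2}.
\]
The function $|\zeta|^{-3/2}$ is integrable on $B$ and square integrable outside $B$, which gives \eqref{k2}. The last assertion follows from Plancherel's theorem for Schwartz $h$. It extends to $h\in L^{4/3}$ by density, using $(c+m)^{-1}\le|\zeta|^{-1}$ and the Hardy--Littlewood--Sobolev inequality.
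\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} C. O. Alves, O. H. Miyagaki and A. Pomponio, \emph{Solitary waves for a class of generalized Kadomtsev--Petviashvili equation in $\R^N$ with positive and zero mass}, arXiv:1712.05221.

\bibitem{BeL} H. Berestycki and P.-L. Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{dBS} A. de Bouard and J.-C. Saut, \emph{Solitary waves of generalized Kadomtsev--Petviashvili equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 211--236.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BL1} H. Brezis and E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BL2} H. Brezis and E. H. Lieb, \emph{Minimum action solutions of some vector field equations}, Comm. Math. Phys. 96 (1984), 97--113.

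\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CM} D. Cioranescu and F. Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.

\bibitem{EP} A. Esfahani and A. Pastor, \emph{Two dimensional solitary waves in shear flows}, arXiv preprint (2017); Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{FM} R. L. Frank, J. Mateu, M. G. Mora, L. Rondi, L. Scardia and J. Verdera, \emph{Explicit minimisers for anisotropic Riesz energies}, arXiv:2504.11644.

\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

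\bibitem{Ma} M. Mari\c s, \emph{On the existence, regularity and decay of solitary waves to a generalized Benjamin--Ono equation}, Nonlinear Anal. 51 (2002), 1073--1085.

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem{PS} D. E. Pelinovsky and V. I. Shrira, \emph{Collapse transformation for self-focusing solitary waves in boundary-layer type shear flows}, Phys. Lett. A 206 (1995), 195--202.

\bibitem{Sa} H. Sagan, \emph{Space-Filling Curves}, Springer, 1994.

\bibitem{Sh} V. I. Shrira, \emph{On surface waves in the upper quasi-uniform ocean layer}, Dokl. Akad. Nauk SSSR 308 (1989), 732--736.

\end{thebibliography}

\end{document}
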